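\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{mathpazo}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\inv}{^{-1}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\sd}{\mathbin{\triangle}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Monod's variation on Higman's group, in an easier key}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monod gave explicit presentations of SQ-universal groups that have a finite $K(\pi,1)$ but neither Haagerup quotients nor Kazhdan subgroups. We give a simpler proof of his theorem, using no small cancellation theory and no Kazhdan constants. Three of the conclusions come out stronger.
\end{abstract}
\maketitle

\section{Introduction}
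Higman's group $\Hig_n$ has $n$ generators placed on a circle, each conjugating the next to its square. For $n\geq 4$ it is infinite, although all its finite quotients are trivial~\cite{Higman}. In 2016, N.~Monod~\cite{Monod} found a similar circular presentation that rules out amenable quotients as well, and even quotients with the Haagerup property. His groups are nonetheless \emph{SQ-universal}: every countable group is a subgroup of one of their quotients.

The proof in~\cite{Monod}, which is the only one known to us, calls on P.~Schupp's small cancellation theory over amalgams~\cite{Schupp} and on M.~Burger's explicit relative Kazhdan constant~\cite{Burger}. This note shows that both can be dispensed with, and simplifies the underlying decomposition of the groups.

\bigskip\noindent
\textbf{1.A. The groups.}
Let $F_2$ be free on $u,v$ and let $C=\langle h\rangle\times F_2\cong \ZZ\times F_2$. Form $L=(\ZZ[1/2])^2\rtimes C$, where $h,u,v$ act respectively by
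$$\begin{pmatrix}2&0\\0&2\end{pmatrix},\qquad \begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\1&1\end{pmatrix},$$
and write $x,y$ for the standard basis of $\ZZ^2$. Equivalently, $L$ is the ascending HNN-extension of $\ZZ^2\rtimes F_2$ whose stable letter $h$ squares $x,y$ and commutes with $u,v$. Monod's group $G_n$ is generated by $x_i,y_i$ ($i\in\ZZ/n\ZZ$), subject to the requirement that
$$\lambda_i\colon (x,y,h,u,v)\longmapsto (x_i,y_i,y_{i-2},x_{i-2},y_{i-1})$$
define a homomorphism $L\to G_n$ for each $i$. Written out, the relations are
\begin{equation}\tag{$R_i$}
[x_i,y_i]=e,\qquad
\begin{array}{lll}
{[y_{i-1},x_i]=y_i,} & {[x_{i-2},x_i]=e,} & {[y_{i-2},x_i]=x_i,}\\[2pt]
{[y_{i-1},y_i]=e,} & {[x_{i-2},y_i]=x_i,} & {[y_{i-2},y_i]=y_i.}
\end{array}
\end{equation}
(The images of $[h,u]=e$ and $[h,v]=e$ already occur in $R_{i-2}$ and $R_{i-1}$.)

A single observation accounts for all the restrictions on the quotients of $G_n$. It concerns the subgroup $M=\ZZ^2\rtimes\langle u^2,v^2\rangle$ of $L$.

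\begin{prop}\label{prop:M}
Let $n\geq 1$ and let $f$ be a non-trivial homomorphism from $G_n$ to any group. Then each $f\circ\lambda_i$ is injective on $M$. In particular, all $f(x_i)$ and $f(y_i)$ have infinite order.
\end{prop}

\medskip\noindent
\textbf{1.B. The theorem.}
A non-empty finite subset $F$ of a quotient of $G_n$ is called \emph{$\epsilon$-F{\o}lner} if $|gF\sd F|\leq\epsilon|F|$ whenever $g$ is one of the $x_i,y_i$.

\begin{thm}\label{thm:G}
The following hold for all $n\geq 8$.
\begin{enumerate}[label=(\roman*)]
\item A quotient of $G_n$ with the Haagerup property is trivial.\label{pt:H}
\item No non-trivial quotient of $G_n$ contains a $\frac12$-F{\o}lner set.\label{pt:Fol}
\item Every Kazhdan subgroup of $G_n$ is trivial.\label{pt:T}
\item There is a finite $K(G_n,1)$.\label{pt:F}
\item Finitely many amalgamated free products, semi-direct products and HNN-extensions produce $G_n$ from copies of $\ZZ$.\label{pt:Z}
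\item $G_n$ is SQ-universal.\label{pt:SQ}
\item By contrast, $G_m$ is trivial for every $m\leq 6$.\label{pt:small}
\end{enumerate}
\end{thm}

\noindent
This is Theorem~2 of~\cite{Monod}, except that there the constant in~\ref{pt:Fol} is $\frac1{36}$, point~\ref{pt:SQ} requires $n\geq 9$, and $G_5$ is left undecided. We do not decide $G_7$.

\bigskip\noindent
\textbf{Scholium.}
We keep several ideas from earlier work. The smallest prime argument and the cutting of the circle into two arcs are Higman's~\cite{Higman}. The splitting~\eqref{eq:G} below is Monod's, as is the appeal to relative property~(T) for~\ref{pt:H}. Like Monod, who follows Schupp, we look for elements that are free from the amalgamated subgroup. Retractions have been used in other Higman-type amalgams by Kassabov, Kuperberg and Riley~\cite{KKR}, to prove residual solvability.

There are three simplifications. First, we build an arc by attaching $L$ itself, one copy at a time, and we read off intersections from retractions. This replaces the auxiliary overgroup $J$ of~\cite{Monod}, the comparison of its subgroups $Q$ and $T$, and the normal form computation of $Q\cap T$. Secondly, the same induction gives a free element in \emph{each} arc. A two-generator group can then be inserted between the arcs, which exhibits the quotients needed for~\ref{pt:SQ} as plain amalgams. Thirdly, Proposition~\ref{prop:M} reduces~\ref{pt:Fol} to counting the edges of a forest. The classical facts that we still need are stated where they are used.

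\bigskip\noindent
\textbf{Notation.}
We write $[\alpha,\beta]=\alpha\beta\alpha\inv\beta\inv$. To \emph{kill} a generator is to send it to the identity~$e$.

\section{Proof of Proposition~\ref{prop:M}}
We first show that each $y_j$ has infinite order in the image of $f$; in this paragraph we compute in that image. The relations give $[y_j^k,x_{j+1}]=y_{j+1}^k$ for all $k$. Thus, if $y_j$ has finite order, then the order of $y_{j+1}$ divides it. Going around the circle, all the $y_j$ then have the same order $r$, and $y_0^ry_2y_0^{-r}=y_2^{2^r}$ shows that $r$ divides $2^r-1$. If $r>1$, its smallest prime factor $p$ is odd, and the order of $2$ modulo $p$ divides the coprime integers $r$ and $p-1$, which is absurd. So $y_j=e$ and $x_j=[y_{j-2},x_j]=e$ for all $j$, whereas $f$ is non-trivial.

Let now $N$ be the kernel of $f\circ\lambda_i$ on $M$. If $x^ay^b$ belongs to $N$, then $f\circ\lambda_i$ also kills $[v,x^ay^b]=y^a$. Hence $a=0$, and then $b=0$. The normal subgroups $N$ and $\ZZ^2$ of $M$ thus meet trivially, and so they commute.

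Sanov's theorem~\cite{Sanov} states that $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup of finite index in $\SL_2(\ZZ)$. In particular $\langle u^2,v^2\rangle$ acts faithfully on $\ZZ^2$, which is therefore its own centralizer in $M$. It follows that $N$ is trivial.\qed

\section{Proof of Theorem~\ref{thm:G}}
We need one consequence of the normal form theorem for an amalgam $U*_WV$ (see~\cite[\S IV.2]{LS}). It holds because reduced words remain reduced.
\begin{itemize}
\item[$(*)$] If $U'<U$ and $V'<V$ meet $W$ in the same subgroup $W'$, then $\langle U',V'\rangle=U'*_{W'}V'$.
\end{itemize}

For integers $a<b$, define the \emph{arc group} $P_{a,b}$ by the generators $x_i,y_i$ with $a\leq i\leq b$ and by those relations in $R_a,\ldots,R_b$ that involve only these generators. Here the indices are integers, not residues. Shifting them gives isomorphic groups, so the two lemmas below apply to arcs starting anywhere.

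Every relation in $R_i$ becomes trivial when $x_i$ and $y_i$ are killed. Therefore, for $a<c\leq b$, killing all generators of index greater than $c$ defines a \emph{retraction} $P_{a,b}\to P_{a,c}$. In particular $P_{a,c}$ is a subgroup of $P_{a,b}$. The first lemma deals with the other end of the arc, together with the element
$$t_r=x_{r-2}\,x_{r-1}\,x_{r-2}\inv.$$

\begin{lem}\label{lem:step}
Let $r\geq 3$. Then $P_{1,r}=P_{1,r-1}*_CL$. Moreover, $t_r$ has infinite order and the natural map $\langle t_r\rangle*P_{r-1,r}\to P_{1,r}$ is injective.
\end{lem}

\begin{proof}
The group $P_{r-2,r-1}$ embeds in $P_{1,r-1}$, trivially if $r=3$ and by induction otherwise. Rename its generators $(x_{r-2},y_{r-2},x_{r-1},y_{r-1})$ as $(u,h,z,v)$. Its relations are $[u,h]=[z,v]=[h,v]=e$ and $[h,z]=v$, which say that
\begin{equation}\label{eq:P2}
P_{r-2,r-1}=\big(\langle u\rangle*A\big)\rtimes\langle h\rangle,\qquad A=\langle z,v\rangle\cong\ZZ^2,
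\end{equation}
where $h$ fixes $u,v$ and sends $z$ to $vz$. Hence $\langle h,u,v\rangle$ is a copy of $C$. Adjoining the generators $x_r,y_r$ and the relations $R_r$ amounts to amalgamating with $L$ along this copy. This is the first assertion.

In $\langle u\rangle*A$, the element $t_r=uzu\inv$ has infinite order and generates with $A$ a free product $D=\langle t_r\rangle*A$. The retraction $\langle u\rangle*A\to\langle u,v\rangle$ that kills $z$ fixes $D\cap C$ pointwise and maps $D$ to $\langle v\rangle$. Thus $D\cap C=\langle v\rangle$. The subgroup $H=\ZZ^2\rtimes\langle v\rangle$ of $L$ also meets $C$ in $\langle v\rangle$. By~$(*)$,
$$\langle D,H\rangle=D*_{\langle v\rangle}H=\langle t_r\rangle*\big(A*_{\langle v\rangle}H\big).$$
Finally, $A*_{\langle v\rangle}H$ is presented by the four generators and four relations of $P_{r-1,r}$.
\end{proof}

\begin{lem}\label{lem:ends}
For $r\geq 6$, the natural map $P_{1,2}*\langle t_r\rangle*P_{r-1,r}\to P_{1,r}$ is injective.
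\end{lem}

\begin{proof}
The group $P_{3,4}$ embeds in $P_{1,4}$ by Lemma~\ref{lem:step}, and in $P_{3,r}$ as a retract. The indices in any one relation differ by at most two, so
$$P_{1,r}=P_{1,4}*_{P_{3,4}}P_{3,r}.$$
In the left factor, $P_{1,2}$ meets $P_{3,4}$ trivially, because the retraction onto $P_{1,2}$ kills $P_{3,4}$. The right factor contains $\langle t_r\rangle*P_{r-1,r}$ by Lemma~\ref{lem:step}. This subgroup also meets $P_{3,4}$ trivially, because the retraction onto $P_{3,4}$ kills it: indeed $r-1\geq 5$ and $t_r$ is a conjugate of $x_{r-1}$. Now apply~$(*)$.
\end{proof}

Let $n\geq 8$. We cover the circle by the two arcs $X=P_{1,6}$ and $Y=P_{5,n+2}$, each of which has at least six indices. Put $E=P_{1,2}*P_{5,6}$ and identify $P_{1,2}$ with $P_{n+1,n+2}$ by shifting. Lemma~\ref{lem:ends} gives
\begin{equation}\label{eq:free}
E*\langle t_6\rangle<X\qquad\text{and}\qquad E*\langle t_{n+2}\rangle<Y.
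\end{equation}
The amalgam of $X$ and $Y$ over $E$ has one pair $x_i,y_i$ for each residue modulo $n$. It receives $R_3,\ldots,R_6$ from $X$ and $R_7,\ldots,R_{n+2}$ from $Y$, and its other relations repeat some of these. Hence
\begin{equation}\label{eq:G}
G_n=X*_EY.
\end{equation}

\medskip
Points~\ref{pt:Z}, \ref{pt:F} and~\ref{pt:T} can now be read from the list
$$\ZZ,\quad \ZZ^2,\quad F_2,\quad C,\quad \ZZ^2\rtimes F_2,\quad L,\quad \ZZ*\ZZ^2,\quad P_{1,2},\quad E,\quad P_{1,3},\ \ldots,\ P_{1,n-2},\quad G_n.$$
By~\eqref{eq:P2}, Lemma~\ref{lem:step} and~\eqref{eq:G}, each term after the first is obtained from earlier ones as a (possibly amalgamated) free product, an HNN-extension, or a semi-direct product with acting group $\ZZ$ or $F_2$. This is~\ref{pt:Z}. In each case the term is the fundamental group of a finite graph of groups whose vertex and edge groups are trivial or earlier in the list. Such a fundamental group has a finite $K(\pi,1)$ if its vertex and edge groups do~\cite{SW}, whence~\ref{pt:F}. Its Kazhdan subgroups are conjugate into vertex groups, since a Kazhdan group acting on a tree without inversion fixes a vertex~\cite{Watatani}. A Kazhdan subgroup of $G_n$ thus embeds in $\ZZ$ and is trivial, whence~\ref{pt:T}.

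\medskip
For~\ref{pt:SQ}, recall the theorem of Higman, Neumann and Neumann~\cite{HNN}, in the form given in~\cite[Thm.~IV.3.1]{LS}: any countable group embeds in a group $K$ generated by two elements $s,t$ of infinite order. Identify $s$ with $t_6$ and $t$ with $t_{n+2}$. By~\eqref{eq:free}, we can form the amalgam
$$X\ *_{E*\langle s\rangle}\ (E*K)\ *_{E*\langle t\rangle}\ Y.$$
It contains $K$. It is generated by $X$ and $Y$, since these contain $E$, $s$ and $t$. The copies of $E$ in $X$ and in $Y$ are identified in it, so by~\eqref{eq:G} it is a quotient of $G_n$.

\medskip
Next, let $\Gamma$ be a non-trivial quotient of $G_n$. By Proposition~\ref{prop:M} it contains $M$, which by Sanov's theorem is isomorphic to a finite index subgroup of $\ZZ^2\rtimes\SL_2(\ZZ)$. The latter is the classical example of a group that fails the Haagerup property because of relative property~(T). The Haagerup property passes to subgroups and to finite index overgroups (for these facts, see~\cite[Ch.~1 and~6]{CCJJV}). So $\Gamma$ does not have it, proving~\ref{pt:H}.

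For~\ref{pt:Fol}, write $u,v$ for the images of $x_0,y_1$ in $\Gamma$. By Proposition~\ref{prop:M} with $i=2$, the elements $u^2,v^2$ freely generate a free group. Joining every $\gamma\in\Gamma$ to $u^2\gamma$ and to $v^2\gamma$ therefore gives a forest. A non-empty finite set $F$ of vertices spans fewer than $|F|$ edges, that is,
$$|u^2F\cap F|+|v^2F\cap F|<|F|.$$
For some $g\in\{u,v\}$ we thus have $|g^2F\cap F|<\frac12|F|$, and so $|F|<|g^2F\sd F|\leq 2\,|gF\sd F|$. Hence $F$ is not $\frac12$-F{\o}lner.

\medskip
We finish with~\ref{pt:small}. By Proposition~\ref{prop:M}, applied to the identity map, it is enough to find one generator of $G_m$ of finite order.

If $m\leq 3$, then $y_2$ is $y_0$ or $y_{-1}$. If $m=4$, then $y_2=[y_0,y_2]=[y_2,y_0]\inv=y_0\inv$. In all these cases $y_2$ commutes with $y_0$, so $y_2=[y_0,y_2]=e$.

For $m=5,6$ we let both sides of $y_0y_2=y_2^2y_0$ act by conjugation. If $m=5$, then $y_0$ commutes with $y_4$. Acting on $y_4$ gives $y_4^2=y_4^4$, so $y_4^2=e$. If $m=6$, then $x_0,x_2,x_4$ commute pairwise, and conjugation by $y_i$ maps
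$$(x_{i-2},\,x_i,\,x_{i+2})\longmapsto(x_{i-2}x_i\inv,\,x_i,\,x_{i+2}^2).$$
Acting on $x_4$ gives $x_4^2x_0^{-2}=x_4^4x_0\inv x_2^2$, that is, $x_0=(x_0x_2x_4)^2$. Shifting the indices by two is an automorphism of $G_6$ that fixes the right-hand side. Hence $x_2=x_0$, and $x_2=[y_0,x_2]=[y_0,x_0]=e$.\qed

\end{document}
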